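\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\lambda}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Transonic Conical Shocks in Full Euler Flow]
{Stability of Transonic Shock-Fronts in Steady Full Euler Flow past a Perturbed Cone at All Supersonic Mach Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L67, 35M30, 35B35, 35R35, 76H05}

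\begin{abstract}
Chen and Fang proved that a transonic shock attached to a cone is structurally stable in potential flow when $1<\gamma\le2$ and the upstream Mach number is large. We prove stability for the full Euler system, with vorticity and swirl, for every $\gamma>1$ and every supersonic upstream Mach number. A self-similar transonic shock, weak or strong, is stable with a Lipschitz estimate under axisymmetric perturbations of the cone and the upstream flow if and only if the cone angle has nonzero derivative with respect to the shock angle. For each upstream state, this excludes only finitely many shocks. The perturbations need not decay. If they do, the shock slope, the pressure, and the flow direction converge uniformly to their self-similar values, while an entropy layer persists along the cone. An example shows that the criterion fails without axial symmetry.

The main step is to exclude imaginary eigenvalues of the linearized problem, in which the entropy produced by the shock acts back on the pressure. This is done by an energy identity and two choices of test functions, with constants independent of the gas and of the shock.
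\end{abstract}
\maketitle

\section{Introduction}

This paper concerns transonic shock-fronts attached to a perturbed cone in steady polytropic flow. For flows symmetric about the $x$-axis, the full Euler system reads
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\p_x(y\rho u)+\p_y(y\rho v)=0,\\
&\rho Du+\p_xp=0,\qquad \rho Dv+\p_yp=\rho w^2/y,\\
&D(yw)=0,\qquad D(p/\rho^\gamma)=0.
\end{aligned}\right.
\end{equation}
Here $y$ is the distance to the axis, $D=u\p_x+v\p_y$, $w$ is the swirl velocity, and $\gamma>1$. Mass, momentum, and energy are conserved across shocks. Put $k=\frac{\gamma-1}2$, and define $P,S,c,q,\vt,B$ by
\[
\begin{gathered}
p=e^{\gamma P},\qquad \rho=e^{P-2kS},\qquad c^2=\gamma p/\rho=\gamma e^{2k(P+S)},\\
(u,v)=q(\cos\vt,\sin\vt),\qquad B=\frac{q^2+w^2}2+\frac{c^2}{2k}.
\end{gathered}
\]
We write $V=(P,\vt,S,B,w)$ and $Z=(P,\vt)$. The unperturbed upstream state $V_0^-$ has velocity $(1,0,0)$ and Mach number $M_\infty>1$.

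When this stream meets a straight-sided cone that is not too wide, there are self-similar flows with an attached conical shock; see Taylor-Maccoll \cite{TM}, Courant-Friedrichs \cite{CoF}, and Weng-Yuan \cite{WY}. A shock of half-angle $\beta$ determines the half-angle $\omega(\beta)$ of the cone. The shock is called \emph{transonic} if the flow behind it is subsonic. We ask whether such a shock persists when the cone and the stream are perturbed.

For supersonic flow behind the shock, see Lien-Liu \cite{LL}, Chen-Xin-Yin \cite{CXY}, and Li-Witt-Yin \cite{LWY}. For transonic shocks, Chen-Fang \cite{CF} proved stability in potential flow for $1<\gamma\le2$ and $M_\infty$ large, under axisymmetric perturbations that decay at the vertex and at infinity. Xu-Yin \cite{XY1,XY2} treated symmetric and multidimensional perturbations, also in potential flow with a fast incoming stream. For the full Euler system, stability is known for plane wedges; see Fang \cite{Fang}, Yin-Zhou \cite{YZ}, and Chen-Chen-Feldman \cite{CCF}. For cones, the closest result is negative. Xu-Yin \cite{XY3} showed, under additional assumptions, that rotation makes a global transonic conical shock solution unstable.

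Our main result, Theorem \ref{main}, is that transonic conical shocks are stable for \eqref{Euler} in spaces that allow an entropy layer. The only condition is $\omega'(\beta)\ne0$, and it is necessary. In comparison with \cite[Theorem 3.1]{CF}, we remove irrotationality, the restriction on $\gamma$, the largeness of $M_\infty$, and the decay of the perturbation. Rotation does have a lasting effect: behind a curved shock the vorticity is unbounded, and the density does not converge uniformly downstream (Remark \ref{layer}). It does not destabilize the shock-front or the pressure. Theorem \ref{yaw} shows that axial symmetry cannot simply be dropped. We do not determine which shocks are stable under nonsymmetric perturbations, and we do not treat shocks with a sonic or supersonic state behind them.

As in the work on wedges \cite{Fang,CCF}, we straighten the streamlines and use the elliptic system for the pressure and the flow angle. As in \cite{CF}, which follows Kondrat'ev \cite{Kon}, a Fourier transform in $\ln r$ reduces the linear theory to uniqueness for a family of ordinary differential equations. In \cite{CF}, the large Mach number makes that family a perturbation of the one for the Laplacian. Here there is no small parameter, and the entropy enters as an oscillating source. The uniqueness result, Proposition \ref{spec}, is the main new ingredient.

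Section 2 collects estimates for the self-similar flows. Section 3 formulates the problem and states the theorems. Section 4 treats the linearized problem, and Section 5 sets up the iteration. Stability is proved in Section 6, and the necessity of the hypotheses in Section 7.

\section{Self-similar transonic shocks past straight-sided cones}

Let $(x,y)=r(\cos\theta,\sin\theta)$, $U=q\cos(\theta-\vt)$, and $W=q\sin(\theta-\vt)$. Thus $(U,-W)$ are the polar components of the velocity. Set
\[
\begin{gathered}
m=\frac{q^2}{c^2},\quad \mu=1-m,\quad T=\frac WU,\quad \sigma=\frac{W^2}{q^2},\quad b=m\sigma,\quad \Delta=1-b,\\
X=\mu T^2,\qquad \nu=\frac v{U\sin\theta}=1-T\cot\theta,\qquad J=\frac1m+k.
\end{gathered}
\]
We shall often use
\begin{equation}\label{alg}
(1-\sigma)(1+X)=\Delta,\qquad bJ=\sigma+kb\le1+kb,\qquad b\Delta\le\tfrac14 .
\end{equation}

In a self-similar flow, $w=0$, $S$ and $B$ are constant, $U'=-W$, and $(\rho W\sin\theta)'=2\rho U\sin\theta$. Hence
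\begin{equation}\label{TMeq}
U'=-W,\qquad W'=U\Big(1+\frac\nu\Delta\Big),\qquad v'=-\frac{v\cot\theta}\Delta .
\end{equation}
At the shock, $U=\cos\beta$ and $W^-=\sin\beta$. Prandtl's relation $(1+k)WW^-=c^2+kW^2$ gives
\begin{equation}\label{shock}
\nu=1-\frac W{W^-}=1-\frac{\rho^-}\rho=\frac\Delta{1+kb},\qquad
W^--W=\frac{Wd}b,\qquad d:=\frac\Delta{1+k}\qquad\text{at }\theta=\beta.
\end{equation}
The value of $m$ behind the shock decreases with $\beta$. So the transonic shocks form an interval $\beta_s<\beta<\frac\pi2$.

Let $\beta_s\le\beta<\frac\pi2$, and solve \eqref{TMeq} for decreasing $\theta$. While $W>0$, $U$ increases, $q$ and $m$ decrease, and $v\ge v(\beta)\sin\beta/\sin\theta$. Since $v\le q$, the function $W$ reaches zero at some $\omega(\beta)>0$. There $\nu=\Delta=1$ and $W'=2U>0$. Thus $\omega$ is analytic in a neighborhood of $[\beta_s,\frac\pi2)$. We extend these flows analytically a little beyond $[\omega(\beta),\beta]$.

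Fix $\beta\in(\beta_s,\frac\pi2)$. Denote the flow by $V_0$, and put $\omega_0=\omega(\beta)$ and $I=(\omega_0,\beta]$. In this section and in Section 4, unmarked quantities refer to $V_0$. Note that $\mu>0$ on $\bar I$. Define
\[
\xi(\theta)=\int_\beta^\theta\frac{d\theta}T=\frac12\ln\frac{\rho W\sin\theta}{(\rho W\sin\theta)|_\beta},\qquad
s=\int_\beta^\theta\frac{d\theta}{T\Delta},\qquad g=\exp\int_0^s(2-X)\,ds .
\]
Then $s$ ranges over $(-\infty,0]$ and $(s-\xi)_s=b$. Each of $e^{2\xi}$, $e^{2s}$, $g$, $T$ is comparable to $\theta-\omega_0$. From \eqref{TMeq} and $Jq^2=2kB$, we obtain
\begin{equation}\label{sder}
\begin{gathered}
q_s=\nu\sigma q,\qquad W_s=(\Delta+\nu)W,\qquad T_s=(1+X+\nu)T,\\
\sigma_s=2\sigma(\Delta+\nu-\nu\sigma),\qquad b_s=2b\big(\Delta+\nu(1+kb)\big),\\
\nu_s=\nu\big(X-2\Delta+\nu(1+\Delta)\big),\\
n:=-J_s=m_s/m^2=2\nu\sigma J,\qquad a:=mn=2\nu bJ .
\end{gathered}
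\end{equation}
A subscript $*$ denotes a value on the cone.

\begin{lemma}\label{bg}
On $I$, the following hold:
\begin{enumerate}
\item[(a)] $0<\nu(1+kb)\le\Delta$;
\item[(b)] $2\le(\ln(ga))_s\le6$, and consequently $(\ln(gm_s))_s\ge2$;
\item[(c)] $\Gamma:=(\ln(gT^2J^2))_s=4+X+2\nu-4\nu\sigma\ge\frac14(15+3X)$;
\item[(d)] with $\Lambda=\frac1{2-\sigma}\in[\frac12,1]$,
\[
0\le\frac1{m_*}-\frac1m\le J\sigma\Lambda,\qquad N:=\frac{m_s}{m_*}\le4Jb\Delta\Lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sder}, at any zero of $\ln(\nu(1+kb)/\Delta)$ its $s$-derivative equals $X+2(\Delta-\nu)+b(4-\nu)>0$. By \eqref{shock}, $s=0$ is a zero. Hence the function is negative for $s<0$, which proves (a).

Part (b) follows from (a) and $(\ln(ga))_s=2+\nu(3+\Delta+2kb-2\sigma)$. For (c), use
\[
\nu(4\sigma-2)\le(1+X)(1-\sigma)(4\sigma-2)_+\le\tfrac14(1+X).
\]

Finally, $(q^2-\frac12W^2)_s=(\nu-\Delta)W^2\le0$, so $0\le q^2-q_*^2\le\frac12W^2$. Thus $q^2/q_*^2\le2\Lambda$ and $c_*^2/c^2\le1+kb$. Part (d) follows from $\frac1{m_*}-\frac1m=J(q^2/q_*^2-1)$, from $N=am/m_*$, and from (a).
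\end{proof}

\section{Stability Problem and Main Theorem}

\subsection{Formulation of the problem}

Let $t=\ln r$. The perturbed cone is $\theta=\Theta_b(t)$, and its inclination to the axis is $\vt_b=\Theta_b+\arctan\Theta_b'$. The upstream flow $V^-(t,\theta)$ is a given solution of \eqref{Euler} in a fixed strip $|\theta-\beta|<\delta_1$.

\medskip
{\bf Problem I: Free boundary problem}. Find a shock-front $\theta=\Sigma(t)$ and a subsonic solution of \eqref{Euler} in $\Theta_b<\theta<\Sigma$. The solution must satisfy $\vt=\vt_b$ on the cone, and be joined to $V^-$ by the Rankine-Hugoniot and entropy conditions.
\medskip

Let $\p_1$ and $\p_2$ be the derivatives in the directions $(\cos\vt,\sin\vt)$ and $(-\sin\vt,\cos\vt)$. For $C^1$ flows with $q>0$, system \eqref{Euler} is equivalent to the constancy of $S$, $B$, and $yw$ on streamlines, together with
\begin{equation}\label{Pt}
\Big(\frac1m-1\Big)\p_1P-\p_2\vt=\Big(1+\frac{w^2}{q^2}\Big)\frac{\sin\vt}y,\qquad
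\frac1m\p_2P+\p_1\vt=\frac{w^2}{q^2}\,\frac{\cos\vt}y .
\end{equation}
These are the equations of mass and of normal momentum. Solving them for the $\theta$-derivatives gives
\begin{equation}\label{AB}
Z_\theta=\mathcal A(\theta,V)Z_t+\mathcal B(\theta,V),\qquad
\mathcal A=\frac1\Delta\begin{pmatrix}-UW/c^2&-m\\ \mu/m&-UW/c^2\end{pmatrix},
\end{equation}
where $\mathcal B$ is smooth near the background.

The state behind an oblique shock is a smooth function $\mathcal R$ of the inclination and the upstream state. Hence $\Sigma$ determines
\[
V^+(t)=\mathcal R\big(\Sigma+\arctan\Sigma',\,V^-(t,\Sigma)\big),\qquad j(t)=\rho^+\sin\Sigma\,(U^+\Sigma'+W^+).
\]
The mass flux through the shock is $2\pi e^{2t}j\,dt$.

The background streamlines are the curves $t+\xi(\theta)=\text{const}$. For $(t,\theta)\in\R\times I$, consider the perturbed streamline that leaves the shock at $\ln r=t+\xi(\theta)$. Let $\Theta(t,\theta)$ be its polar angle at $\ln r=t$. We regard $V$ as a function on $\R\times I$ through the map $(t,\theta)\mapsto(t,\Theta)$. With $(\cT f)(t,\theta)=f(t+\xi(\theta))$, the transport equations become
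\begin{equation}\label{transp}
S=\cT S^+,\qquad B=\cT B^+,\qquad w=e^\xi\,\cT(w^+\sin\Sigma)/\sin\Theta .
\end{equation}

\medskip
{\bf Problem II: Fixed boundary problem}. Find $\cU=(Z,\Theta,\Sigma,h)$, where $h=h(t)$, such that, with \eqref{transp},
\begin{align}
&\Theta_\theta^{-1}\big(\mathrm{Id}+\Theta_t\mathcal A(\Theta,V)\big)Z_\theta-\mathcal A(\Theta,V)Z_t-\mathcal B(\Theta,V)=0&&\text{in }\R\times I,\label{II1}\\
&\Theta_\theta-h\,\frac{\xi'e^{2\xi}\,\cT j}{\rho q\cos(\Theta-\vt)\sin\Theta}=0&&\text{in }\R\times I,\label{II2}\\
&Z-Z^+=0,\qquad\Theta-\Sigma=0&&\text{on }\theta=\beta,\label{II3}\\
&\vt-\vt_b=0,\qquad\Theta-\Theta_b=0&&\text{on }\theta=\omega_0.\label{II4}
\end{align}

Equation \eqref{II1} is \eqref{AB} in the new coordinates. Equation \eqref{II2} with $h=1$ expresses conservation of mass between streamlines; the factor $\xi'e^{2\xi}$ is smooth and positive on $\bar I$. Thus a solution of Problem I that admits these coordinates solves Problem II with $h=1$. The extra unknown $h$ accounts for the two boundary conditions on $\Theta$, and we shall prove that $h\equiv1$. The background solution is $\cU_0=(Z_0,\theta,\beta,1)$.

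\subsection{Weighted spaces}

Fix $\alpha\in(0,1)$. For $\iota=0,1$, let $E_\iota$ be the space of continuous functions on $I$ with finite norm $\sup_Ie^{\iota\xi}|f|$. Write $\|\cdot\|_{l,\iota}$ for the norm of $C^{l,\alpha}(\R;E_\iota)$, and set
\[
\|\cU\|_{\cX_\iota}=\|(Z,\Theta,\Theta_\theta)\|_{1,\iota}+\|Z_\theta\|_{0,\iota}+\|\Sigma\|_{C^{2,\alpha}(\R)}+\|h\|_{C^{1,\alpha}(\R)} .
\]
The space $\cY_\iota$ measures the left side of \eqref{II1} by $\|\cdot\|_{0,\iota}$, that of \eqref{II2} by $\|\cdot\|_{1,\iota}$, and those of \eqref{II3}--\eqref{II4} in $C^{1,\alpha}(\R)$. The data $\cD=(\Theta_b,V^-)$ are measured by the $C^{2,\alpha}$ norm $\|\cD\|$ in the variables $(t,\theta)$. Put $\cD_0=(\omega_0,V_0^-)$. All these norms are invariant under dilations, so they impose no decay.

\subsection{Main Theorem}

\begin{theorem}[Main theorem]\label{main}
Let $\gamma>1$, $M_\infty>1$, and $\beta\in(\beta_s,\frac\pi2)$.

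{\rm(i)} Suppose that $\omega'(\beta)\neq0$. Then there are $\varepsilon_0,R,C,\delta>0$ with the following properties. If $\varepsilon:=\|\cD-\cD_0\|\le\varepsilon_0$, Problem II has exactly one solution with $\|\cU-\cU_0\|_{\cX_0}\le R$. This solution has $h\equiv1$ and
\begin{equation}\label{est}
\|\cU-\cU_0\|_{\cX_0}\le C\varepsilon .
\end{equation}
For two such sets of data, every $\bar t\in\R$, and $\varpi(t)=1/\cosh(\delta(t-\bar t))$,
\begin{equation}\label{lip}
\|\cU-\tilde\cU\|_{\cX_0}\le C\|\cD-\tilde\cD\|,\qquad
\|\varpi(\cU-\tilde\cU)\|_{\cX_1}\le C\|\varpi(\cD-\tilde\cD)\| .
\end{equation}

{\rm(ii)} If $\omega'(\beta)=0$, the conclusion of {\rm(i)} is false, even for straight-sided cones in the unperturbed stream.

{\rm(iii)} For fixed $\gamma$ and $M_\infty$, $\omega'$ has finitely many zeros in $(\beta_s,\frac\pi2)$.
\end{theorem}

In the physical variables, this gives the following.

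\begin{theorem}\label{phys}
The solution in Theorem {\rm\ref{main}(i)} solves Problem I and is $C^1$ in $\Theta_b<\theta\le\Sigma$. In that region,
\[
|V-V_0|+|\Sigma-\beta|+|\Sigma'|\le C\varepsilon,\qquad r|\nabla Z|+r(\theta-\Theta_b)|\nabla V|\le C .
\]
Let $|\hat\omega-\omega_0|\le\varepsilon_0$. Let $\hat V$ be the self-similar flow past the cone of half-angle $\hat\omega$ whose shock angle $\hat\beta$ is near $\beta$. Put
\[
\mathcal E(t)=\sup_{t'\in\R}e^{-\delta|t-t'|}\,\|(\Theta_b-\hat\omega,\,V^--V_0^-)\|_{C^{2,\alpha}(\{|\ln r-t'|<1\})} .
\]
Then, throughout the subsonic region,
\begin{equation}\label{asym}
|\Sigma-\hat\beta|+|\Sigma'|+|Z-\hat Z|+(\theta-\Theta_b)^{\delta/2}|V-\hat V|\le C\mathcal E(t).
\end{equation}
\end{theorem}

In particular, if the data tend to $(\hat\omega,V_0^-)$ at infinity or at the vertex, then the shock slope, the pressure, and the flow angle converge there, uniformly up to the cone. A power rate of exponent at most $\delta$ is inherited from the data. The limiting cones at the two ends may differ.

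\begin{theorem}\label{yaw}
Let $\gamma-1$ be small and $M_\infty$ large. Then there is a transonic shock with $\omega'(\beta)\ne0$ for which the following holds. Tilt the cone about its vertex by an angle $\varepsilon$. For every $C$ and all sufficiently small $\varepsilon>0$, there is no weak solution of the three-dimensional steady Euler system, with zero mass flux through the cone, that equals $V_0^-$ ahead of a front $\theta=\Sigma$ and satisfies $|\Sigma-\beta|+|V-V_0|\le C\varepsilon$ behind it.
\end{theorem}

\begin{rem}
In the classical picture of the apple curve \cite{CoF}, $\omega'$ vanishes only at the critical cone angle, where the weak and strong branches meet. We neither use nor prove this.
\end{rem}

\begin{rem}\label{layer}
Let $V^-=V_0^-$, and suppose that $\mathcal E(t)\to0$ as $t\to\infty$. Every streamline approaches the cone. On the one that leaves the shock at $t_0$, the density tends to $\exp(\hat P(\hat\omega)-2kS^+(t_0))$. Since $S^+$ increases strictly with the inclination, the density converges uniformly only if the shock is straight. Moreover, by Crocco's formula, the vorticity divided by $yp$ is constant on streamlines. So the vorticity grows like $r$ wherever $(S^+)'(t_0)\ne0$. Hence the estimate of \cite{CF}, which implies uniform convergence of the whole flow, cannot hold behind a curved shock. A weight is needed in \eqref{asym}.
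\end{rem}

\section{Well-posedness for the Linearized Problem}

Write Problem II as $\mathcal F(\cU;\cD)=0$. Let $\cL$ be the derivative of $\mathcal F(\cdot\,;\cD_0)$ at $\cU_0$.

\begin{proposition}\label{lin}
If $\omega'(\beta)\ne0$, then $\cL:\cX_0\to\cY_0$ is an isomorphism. Moreover, $\|\cU\|_{\cX_\iota}\le C\|\cL\cU\|_{\cY_\iota}$ for $\cU\in\cX_0$ and $\iota=0,1$.
\end{proposition}

Denote a variation by $(\delta Z,\delta\Theta,\eta,\delta h)$. We use the good unknown $\dot Z=\delta Z-Z_0'\delta\Theta$ of Alinhac \cite{Al}, which is the variation at a fixed physical point. On the two boundaries, $\delta\Theta$ is given by $\eta$ and the data. Hence the equations for $(\dot Z,\eta)$ decouple:
\begin{equation}\label{red}
\left\{\begin{aligned}
&\dot Z_\theta-A_1\dot Z_t-A_0\dot Z-A_S\,\cT(\eta+\eta')=F_0,\\
&\dot Z(t,\beta)+Z_0'(\beta)\eta-Z_1(\eta+\eta')=F_1,\qquad \dot\vt(t,\omega_0)=F_2 .
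\end{aligned}\right.
\end{equation}
Here $Z_1\neq0$ and $S_1$ are the derivatives of $Z^+$ and $S^+$ with respect to the inclination. The coefficients $A_1=\mathcal A$, $A_0=\p_Z\mathcal B$, and $A_S=S_1\p_S\mathcal B$ are smooth on $\bar I$. When $w=0$, the entropy enters \eqref{Pt} only through the coefficient of $\nabla P$. Since $P_0'(\omega_0)=0$, it follows that
\begin{equation}\label{AS}
|A_S|\le Ce^{2\xi}.
\end{equation}
For $\tau\in\R$, let $L(\tau)$ be the operator obtained from \eqref{red} by replacing $\p_t$ by $\la=i\tau$ and $\cT$ by $e^{\la\xi}$.

\begin{proposition}\label{spec}
For every transonic shock and every real $\tau\ne0$, $L(\tau)$ is injective. The operator $L(0)$ is injective if and only if $\omega'(\beta)\neq0$.
\end{proposition}

\subsection{Reduction of the homogeneous problem}

Suppose that $L(\tau)(\dot Z,\eta)=0$ and $(\dot Z,\eta)\ne0$. Then $\eta\ne0$, by uniqueness for the Cauchy problem at $\beta$. We normalize $\eta=(T/\nu d)|_{\theta=\beta}$.

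A tilde will denote the variation caused by $\dot Z$ with $S$ frozen. For constant $S$ and $B$, and $w=0$, the two equations \eqref{Pt} are
\[
-\frac{\operatorname{div}(y\rho(u,v))}{y\rho q}=0,\qquad \frac{v_x-u_y}q=0.
\]
The coefficient $1/m$ is a function of $P+S$. So the variation of $S$ adds $\dot S\p_1J$ and $\dot S\p_2J$ to their linearizations. In polar coordinates, we obtain
\[
\tilde U'+(1+\la)\tilde W=UJ'\dot S,\qquad
(\widetilde{\rho W}\sin\theta)'-(2+\la)\widetilde{\rho U}\sin\theta=\rho W\sin\theta\,J'\dot S .
\]
Put $\Phi=-\tilde U/U$ and $\Psi=-\widetilde{\rho W}/(\rho W)$. Both are bounded, because $\dot\vt(\omega_0)=0$. From $\tilde\rho/\rho=-(U\tilde U+W\tilde W)/c^2$, we have
\[
\frac{\tilde W}W=-\frac{\Psi+(m-b)\Phi}\Delta,\qquad \frac{\widetilde{\rho U}}{\rho U}=\frac{b\Psi-\mu\Phi}\Delta .
\]
Therefore
\begin{equation}\label{PhiPsi}
\begin{aligned}
\Phi_s&=T^2\big(\mu\Phi-(1+\la)\Psi\big)-\la b\Phi+n\dot S,\\
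\Psi_s&=(2+\la)\mu\Phi-2\Psi-\la b\Psi+n\dot S .
\end{aligned}
\end{equation}

The quantities $U-W\Sigma'$ and $\rho(W+U\Sigma')$ are continuous across the shock. Hence their full variations give, at $\theta=\beta$,
\begin{equation}\label{RH}
\dot U=-(1+\la)\eta(W^--W),\qquad (\rho W)^{\displaystyle\cdot}=-(2+\la)\eta(\rho-\rho^-)U .
\end{equation}
Along the shock polar, $p=p^-+\rho^-W^-(W^--W)$, and $c^2/k+W^2-(W^-)^2$ is constant. Since $c^2dS=d(c^2)/2k-dp/\rho$, these give $c^2S_1=(W^--W)^2\cot\beta$. By \eqref{shock}, $S_1=\nu d/T$. With our normalization, $\dot S=(1+\la)e^{\la\xi}$. Furthermore,
\[
\dot U=\tilde U-\frac Um\dot S,\qquad (\rho W)^{\displaystyle\cdot}=\widetilde{\rho W}-\rho W(J+k)\dot S .
\]

Now set
\[
\varphi=\frac{e^{\la(s-\xi)}\Phi}{1+\la},\qquad \psi=\frac{e^{\la(s-\xi)}\Psi}{2+\la},\qquad \kappa=\frac{1+\la}{2+\la}=\frac{2+\tau^2+i\tau}{4+\tau^2}.
\]
Then $(\varphi,\psi)$ is a bounded solution on $(-\infty,0]$ of
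\begin{equation}\label{ode}
\varphi_s=X\varphi-(2+\la)T^2\psi+ne^{\la s},\qquad
\psi_s=(1+\la)\mu\varphi-2\psi+\kappa ne^{\la s}.
\end{equation}
By \eqref{shock} and \eqref{RH}, it satisfies
\begin{equation}\label{bc}
\varphi(0)=G:=T^2\Big(\frac1d+\frac1m\Big),\qquad \psi(0)=\frac1d-\kappa K,\qquad K:=J+k,
\end{equation}
where the coefficients are taken at $s=0$. Since $G=T^2(J+\frac{1+kb}\Delta)$, \eqref{alg} gives
\begin{equation}\label{GK}
G\ge JT^2/\Delta,\qquad K\ge J .
\end{equation}

Let $(\varphi_h,\psi_h)$ be a nontrivial bounded solution of \eqref{ode} without the source terms. One is obtained from the Cauchy data $\dot Z(\omega_0)=(1,0)$ with $\dot S=0$. It satisfies
\begin{equation}\label{energy}
\im(\bar\varphi_h\psi_h)(0)=\tau\mathcal I,\qquad \mathcal I=\int_{-\infty}^0g\big(\mu|\varphi_h|^2+T^2|\psi_h|^2\big)ds>0,
\end{equation}
because $(g\bar\varphi_h\psi_h)_s=g\big((1+\la)\mu|\varphi_h|^2-(2+\bar\la)T^2|\psi_h|^2\big)$. Thus $\varphi_h(0)\ne0$ if $\tau\neq0$. For $\tau=0$, this follows from Lemma \ref{zero} below. Normalize $\varphi_h(0)=1$, and put $z=\psi_h(0)$.

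Take bounded $C^1$ functions $\zeta_1,\zeta_2$, and integrate the derivative of
\[
g\big((\psi-\kappa\zeta_2e^{\la s})\varphi_h-(\varphi-\zeta_1e^{\la s})\psi_h\big).
\]
By \eqref{ode} and \eqref{bc},
\begin{equation}\label{disp}
\frac1d=(G-\zeta_1(0))z+\kappa(K+\zeta_2(0))+\int_{-\infty}^0ge^{\la s}(\kappa R_1\varphi_h-R_2\psi_h)\,ds,
\end{equation}
where
\[
R_1=n-\zeta_{2,s}-(2+\la)(\zeta_2-\mu\zeta_1),\qquad
R_2=n-\zeta_{1,s}-(\la-X)\zeta_1-(1+\la)T^2\zeta_2 .
\]
By conjugation, we may restrict to $\tau\ge0$. Let $\tau>0$, and let $\zeta_1$ be real with $\zeta_1(0)<G$. The imaginary part of \eqref{disp} and the Cauchy-Schwarz inequality give
\[
0\ge(G-\zeta_1(0))\tau\mathcal I+\im\big(\kappa(K+\zeta_2(0))\big)-\sqrt{\mathcal IQ},
\]
where
\[
Q=\int_{-\infty}^0g\Big(\frac{|R_1|^2}\mu+\frac{|R_2|^2}{T^2}\Big)ds .
\]
The right side of this inequality is a quadratic polynomial in $\sqrt{\mathcal I}$. We therefore reach a contradiction if
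\begin{equation}\label{goal}
\Pi:=4\tau\,(G-\zeta_1(0))\,\im\big(\kappa(K+\zeta_2(0))\big)>Q .
\end{equation}
We verify \eqref{goal} separately for $\tau\ge1$ and for $0<\tau\le1$. Since $\frac1\Delta-Ab\ge2\sqrt A-A$ for $A>0$, we have
\begin{equation}\label{elem}
\frac1\Delta-b\ge1,\qquad \frac1\Delta-3.1\,b\ge\frac25 .
\end{equation}

\subsection{The frequencies $\tau\ge1$}

Choose
\[
\zeta_1=0,\qquad \zeta_2(s)=\frac1{g(s)}\int_{-\infty}^s(ga)(s')\,e^{\la(s'-s)}ds' .
\]
Then $R_1=\mu(n-T^2\zeta_2)$ and $R_2=n-(1+\la)T^2\zeta_2$. By Lemma \ref{bg}(b), $|3ga-(ga)_s|\le\frac12(ga)_s$. An integration by parts therefore yields
\begin{equation}\label{z2}
|(3+\la)\zeta_2-a|\le a/2 .
\end{equation}
In particular, $|\zeta_2|\le\nu bJ$ and $|(1+\la)\zeta_2|\le3\nu bJ$.

Write $\bar\sigma=1-\sigma$. Using \eqref{alg} and $\nu\le\Delta$, we obtain
\[
\begin{aligned}
\frac1{T^2J^2}\Big(\frac{|R_1|^2}\mu+\frac{|R_2|^2}{T^2}\Big)
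&\le\nu^2\big(X(2\bar\sigma+b)^2+(2\bar\sigma+3b)^2\big)\\
&=\nu^2\big(4\bar\sigma(1+b)+b(4+5b)+b^2X\big)\\
&\le4\nu\bar\sigma+5\nu b+\frac X{16}\le\frac34\Gamma .
\end{aligned}
\]
For the last step, note that $\Gamma=4-2\nu+4\nu\bar\sigma+X$. Also, since $\bar\sigma\le\Delta$, we have $\nu(\bar\sigma+5b+\frac32)\le(1-b)(\frac52+4b)<3$. By the definition of $\Gamma$, integration gives
\[
Q\le\tfrac34(T^2J^2)(0).
\]

Put $\varrho=\frac{\tau^2-1}{\tau^2+9}\in[0,1)$. For $\tau\ge1$,
\[
\im\frac\kappa{3+\la}=-\frac{\varrho\tau}{4+\tau^2},\qquad \Big|\frac\kappa{3+\la}\Big|\le\frac\tau{4+\tau^2}.
\]
By \eqref{z2} and $a\le2b\Delta J$, we have, at $s=0$,
\[
\im\big(\kappa(K+\zeta_2)\big)\ge\frac{\tau J}{4+\tau^2}\big(1-(1+2\varrho)b\Delta\big)>0 .
\]
Hence \eqref{GK} and \eqref{elem} imply
\[
\frac\Pi{(T^2J^2)(0)}\ge\frac{4\tau^2}{4+\tau^2}\Big(1-\frac{3\varrho}5\Big)
=\frac45\cdot\frac{\tau^2(2\tau^2+48)}{(\tau^2+4)(\tau^2+9)}\ge\frac45>\frac34 .
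\]
This proves \eqref{goal} for $\tau\ge1$.

\subsection{The frequencies $0<\tau\le1$}

Now $R_1$ and $R_2$ must be $O(\tau)$, so we build the test functions from a solution with $\la=0$. Let $(\varphi_0,\psi_0)$ be the real homogeneous solution for $\la=0$ that corresponds to $\dot Z(\omega_0)=(1,0)$. Then $\varphi_0(-\infty)=1/m_*$. With $\chi=2\psi_0-\mu\varphi_0$, the equations become
\begin{equation}\label{chi}
\varphi_{0,s}=-T^2\chi,\qquad (g\chi)_s=gm_s\varphi_0 .
\end{equation}

\begin{lemma}\label{zero}
We have $0<\varphi_0\le1/m_*$ and $0\le\chi\le N/2$. Moreover,
\[
-\sigma bJ\le\varphi_0-\frac1m\le J\sigma\Lambda .
\]
\end{lemma}

\begin{proof}
Consider the maximal half-line on which $\varphi_0>0$. There $\chi\ge0$, so $\varphi_0\le1/m_*$. Lemma \ref{bg}(b) then gives $\chi\le N/2$. Set
\[
H=\frac{\sigma m_s}{2\Delta}=\frac{\nu b^2J}\Delta .
\]
By Lemma \ref{bg}(a) and \eqref{alg}, $H\le\min(b,b^2J)<1$. By \eqref{sder} and Lemma \ref{bg}(b), $(\ln H)_s\ge2\Delta+X+2b$. Thus $H_s\ge(1+X)H=\frac12T^2m_s$. It follows that $\varphi_0+H/m_*$ is nondecreasing, and so
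\[
\varphi_0\ge\frac{1-H}{m_*}\ge\frac{1-H}m>0.
\]
Hence the half-line is all of $(-\infty,0]$, and $\varphi_0-\frac1m\ge-H/m\ge-\sigma bJ$. The upper bound follows from Lemma \ref{bg}(d).
\end{proof}

Define
\[
\chi_\la(s)=\int_0^\infty \mathcal K(s,\ell)e^{-\la\ell}d\ell,\qquad \mathcal K(s,\ell)=\frac{(gm_s\varphi_0)(s-\ell)}{g(s)} .
\]
Then $0\le\mathcal K\le N(s)e^{-2\ell}$ and $\chi_0=\chi$. Choose
\[
\zeta_1=\varphi_0-\frac1m,\qquad\zeta_2=\mu\zeta_1+\chi_\la .
\]
From \eqref{chi} and $\chi_{\la,s}+(2-X+\la)\chi_\la=m_s\varphi_0$, we obtain
\[
R_1=X(\chi-\chi_\la),\qquad R_2=-\la(1+X)\zeta_1+T^2\big(\chi-(1+\la)\chi_\la\big).
\]
Since $|1-e^{-\la\ell}|\le\tau\ell$, we have $|\chi-\chi_\la|\le\tau N/4\le\tau J/4$. Also,
\[
\int_0^\infty2e^{-2\ell}\,|1-(1+\la)e^{-\la\ell}|^2d\ell=\tau^2\,\frac{2+\tau^2}{4+\tau^2}\le\frac35\tau^2 .
\]
By the Cauchy-Schwarz inequality, $|\chi-(1+\la)\chi_\la|\le\frac25\tau N$. Since $|\zeta_1|\le J\sigma$ and $(1+X)\sigma=T^2\Delta$,
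\[
|R_2|\le\tau T^2J\Delta(1+1.6\,b)\le1.06\,\tau T^2J .
\]
Lemma \ref{bg}(c) gives $1.06^2+\frac X{16}\le\frac3{10}\Gamma$. Therefore
\[
Q\le\tfrac3{10}\tau^2(T^2J^2)(0).
\]

It remains to bound $\Pi$ from below. For $0<\tau\le1$,
\[
\im(\kappa e^{-\la\ell})=\frac{\tau\cos\tau\ell-(2+\tau^2)\sin\tau\ell}{4+\tau^2}
\ge-\frac\tau{4+\tau^2}\Big((3\ell-1)_++\frac{\ell^2}2\Big).
\]
The integral of the last bracket against $e^{-2\ell}$ is $\frac34e^{-2/3}+\frac18<0.52$. Since $\mu\le\Delta$ and $\sigma\le\Lambda$, we have $\mu\zeta_1\ge-Jb\Delta\Lambda$. Hence, at $s=0$,
\[
\im\big(\kappa(K+\zeta_2)\big)\ge\frac\tau{4+\tau^2}(J+\mu\zeta_1-0.52N)\ge\frac{\tau J}5(1-3.1\,b\Delta\Lambda).
\]
By \eqref{GK} and Lemma \ref{zero},
\begin{equation}\label{Gz}
G-\zeta_1\ge JT^2\Big(\Lambda+\frac b\Delta\Big).
\end{equation}
For fixed $b$, the product $(\Lambda+\frac b\Delta)(1-3.1\,b\Delta\Lambda)$ is concave in $\Lambda\in[\frac12,1]$. At $\Lambda=1$, it is at least $\frac25$ by \eqref{elem}. At $\Lambda=\frac12$, it equals $\frac12+\frac b\Delta-0.775(b+b^2)\ge\frac12$. Thus
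\[
\Pi\ge\tfrac8{25}\tau^2(T^2J^2)(0)>Q .
\]
This proves Proposition \ref{spec} for $\tau\ne0$.

\subsection{The frequency $\tau=0$}

Differentiate the self-similar flows with respect to $\beta$ at fixed $\theta$. The result solves the homogeneous differential equation and the shock condition in \eqref{red} with $\eta=1$. Every $t$-independent solution of these two equations is a multiple of it. Differentiating $W(\omega(\beta);\beta)=0$ gives $\dot\vt(\omega_0)=2\omega'(\beta)$. This completes the proof of Proposition \ref{spec}.

Suppose that $\omega'(\beta)=0$. Use \eqref{disp} with $\la=0$ and the test functions of Section 4.3. Then $R_1=R_2=0$ and $K+\zeta_2(0)\ge0$. Also $z=\frac12(\mu+\chi/\varphi_0)\ge\frac\mu2$. By \eqref{Gz},
\begin{equation}\label{fold}
\omega'(\beta)=0\quad\Longrightarrow\quad \mu JT^2d\le4\ \text{ at }\theta=\beta .
\end{equation}

\subsection{Proof of Proposition \ref{lin}}

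Solving the Cauchy problem from $\beta$ reduces $L(\tau)(\dot Z,\eta)=F$ to one scalar linear equation for $\eta$. By Proposition \ref{spec}, $L(\tau)$ is therefore invertible for all real $\tau$. By \eqref{AS}, all $\tau$-derivatives of $A_Se^{i\tau\xi}$ are bounded in $E_0$. So the inverse is smooth in $\tau$. For large $|\tau|$, we use the norms
\[
|\tau|\|\dot Z\|_{E_\iota}+\|\dot Z'\|_{E_\iota}+\tau^2|\eta|\qquad\text{and}\qquad \|F_0\|_{E_\iota}+|\tau|(|F_1|+|F_2|).
\]
Write $L=L_1+L_2$, where
\[
L_1(\dot Z,\eta)=\big(\dot Z'-i\tau A_1\dot Z,\ \dot Z(\beta)-i\tau\eta Z_1,\ \dot\vt(\omega_0)\big).
\]
In these norms, $\p_\tau L_1$, $L_2$, $\p_\tau L_2$, and $\p_\tau^2L_2$ are $O(|\tau|^{-1})$. Also $\p_\tau^2L_1=0$.

We claim that $L_1^{-1}$ is uniformly bounded. By \eqref{AB}, the functions $z_\pm=\frac{\sqrt\mu}m\dot P\pm i\dot\vt$ satisfy
\[
z_\pm'=\frac\tau\Delta\Big(\mp\sqrt\mu-i\frac{UW}{c^2}\Big)z_\pm+O(|F_0|+|\dot Z|).
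\]
For $\tau>0$, integrate $z_+$ from $\omega_0$ and $z_-$ from $\beta$. The condition on the cone is $z_+=z_-+2iF_2$. The vector $Z_1$ is real and nonzero, so its $z_+$-component is nonzero. Hence the condition at the shock determines $\tau\eta$ and $z_-(\beta)$ boundedly from $z_+(\beta)$ and $F_1$. The coupling between the two ends is exponentially small. For $c_1>0$ and $\theta\in\bar I$,
\[
\int_I\tau e^{-c_1\tau|\theta-\theta'|}(\theta'-\omega_0)^{-\iota/2}d\theta'+\tau^{\iota/2}e^{-c_1\tau(\theta-\omega_0)}\le C(\theta-\omega_0+\tau^{-1})^{-\iota/2}.
\]
Variation of constants now gives the claim, because the terms $O(|\dot Z|)$ can be absorbed for large $\tau$. Negative $\tau$ follows by conjugation.

A Neumann series bounds $L^{-1}$. Differentiating the inverses and the identity $L^{-1}-L_1^{-1}=-L_1^{-1}L_2L^{-1}$, we obtain
\[
\|\p_\tau^lL_1^{-1}\|\le C|\tau|^{-l},\qquad\|\p_\tau^l(L^{-1}-L_1^{-1})\|\le C|\tau|^{-1},\qquad l=0,1,2 .
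\]
Apply Lemma \ref{mult} to each component of $L^{-1}$. This gives a solution of \eqref{red} with
\[
\|\dot Z\|_{1,\iota}+\|\dot Z_\theta\|_{0,\iota}+\|\eta\|_{C^{2,\alpha}}\le C\big(\|F_0\|_{0,\iota}+\|(F_1,F_2)\|_{C^{1,\alpha}}\big).
\]
The solution is unique in the class $\iota=0$. Indeed, applying the multiplier $L^{-1}$ shows that each dyadic block of a homogeneous solution vanishes.

Finally, the linearization of \eqref{II2} has the form $\delta\Theta_\theta=c_2(\theta)\delta\Theta+\delta h+F_3$, with $c_2$ smooth. Here $F_3$ consists of the datum and of terms in $\dot Z$, $\cT\eta$, and $\cT\eta'$. So $\|F_3\|_{1,\iota}$ is already controlled. Integrate from $\omega_0$, noting that $E_\iota\subset L^1(I)$. The coefficient of $\delta h$ in $\delta\Theta(t,\beta)$ is a positive constant. Thus the condition at $\beta$ determines $\delta h$, and the required estimates for $\delta h$ and $\delta\Theta$ follow. \qed

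\section{Iteration Scheme}

Assume that $\omega'(\beta)\ne0$. Set $\cN(\cU;\cD)=\mathcal F(\cU;\cD)-\cL(\cU-\cU_0)$. The solutions of Problem II are the fixed points of
\[
\mathcal J(\cU)=\cU_0-\cL^{-1}\cN(\cU;\cD).
\]

\begin{lemma}\label{non}
Let $R$ and $\varepsilon_0$ be small. Suppose that $\cU,\tilde\cU$ lie within $R$ of $\cU_0$ in $\cX_0$, and that $\cD,\tilde\cD$ lie within $\varepsilon_0$ of $\cD_0$. Then
\begin{equation}\label{Nest}
\|\varpi(\cN(\cU;\cD)-\cN(\tilde\cU;\tilde\cD))\|_{\cY_\iota}\le C(R+\varepsilon_0)\|\varpi(\cU-\tilde\cU)\|_{\cX_\iota}+C\|\varpi(\cD-\tilde\cD)\| .
\end{equation}
Here either $\iota=0$ and $\varpi=1$, or $\iota=1$ and $\varpi=1/\cosh(\delta(t-\bar t))$ with $0<\delta\le\frac12$. In the second case, also
\begin{equation}\label{comm}
\|\cL(\varpi\mathcal V)-\varpi\cL\mathcal V\|_{\cY_1}\le C\delta\|\varpi\mathcal V\|_{\cX_1}\qquad\text{for }\mathcal V\in\cX_0 .
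\end{equation}
The constants do not depend on $\delta$ or $\bar t$.
\end{lemma}

\begin{proof}
We have $\|f_1f_2\|_{l,\iota}\le C\|f_1\|_{l,0}\|f_2\|_{l,\iota}$. The operator $\cT$ does not depend on the unknowns, and $\|\cT f\|_{l,0}\le C\|f\|_{C^{l,\alpha}}$. In the weighted case, the derivatives of $\varpi$ are $O(\delta\varpi)$, and
\[
\varpi\cT f-\cT(\varpi f)=\Big(\frac\varpi{\cT\varpi}-1\Big)\cT(\varpi f).
\]
The bracket and its first two $t$-derivatives are bounded by $C\delta(1+|\xi|)e^{\delta|\xi|}\le C\delta e^{-\xi}$. This proves \eqref{comm}. It also gives $\|\varpi\cT f\|_{l,1}\le C\|\varpi f\|_{C^{l,\alpha}}$ for $l=0,1$.

Since $\|\p_\theta V^-\|_{C^{1,\alpha}}\le C\varepsilon_0$, the mean value formula gives
\[
\|\varpi(V^-(\cdot,\Sigma)-\tilde V^-(\cdot,\tilde\Sigma))\|_{C^{1,\alpha}}\le C\varepsilon_0\|\varpi(\Sigma-\tilde\Sigma)\|_{C^{1,\alpha}}+C\|\varpi(\cD-\tilde\cD)\| .
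\]
Apart from this composition, $\mathcal F$ is built from $\cT$, multiplication by $e^\xi$, and smooth functions of the unknowns and their first derivatives. The derivatives $Z_t,Z_\theta,\Theta_t$ occur only in \eqref{II1}. The traces occur linearly, so they cancel in $\cN$.

Apply the mean value formula to each smooth function. After $\cL$ is subtracted, each difference of unknowns is multiplied by a coefficient of size $O(R+\varepsilon_0)$. That size is measured in $\|\cdot\|_{0,0}$ for \eqref{II1}, and in $\|\cdot\|_{1,0}$ for the other equations. The bounds above then give \eqref{Nest}.
\end{proof}

\section{Proof of Main Theorem I: Stability and Asymptotic Behavior}

\subsection{Fixed point of the iteration mapping}

We have $\cN(\cU_0;\cD_0)=0$. Choose first $R$ and then $\varepsilon_0$ small. By Proposition \ref{lin} and \eqref{Nest} with $\iota=0$, $\mathcal J$ is a contraction of the closed ball of radius $R$ about $\cU_0$. This gives existence, uniqueness, \eqref{est}, and the first estimate in \eqref{lip}.

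Next apply Proposition \ref{lin} with $\iota=1$ to $\varpi(\cU-\tilde\cU)\in\cX_0$. By Lemma \ref{non},
\[
\|\varpi(\cU-\tilde\cU)\|_{\cX_1}\le C(\delta+R+\varepsilon_0)\|\varpi(\cU-\tilde\cU)\|_{\cX_1}+C\|\varpi(\cD-\tilde\cD)\| .
\]
The second estimate in \eqref{lip} follows when $\delta$, $R$, and $\varepsilon_0$ are small.

\subsection{Return to the Euler system}

Since $\Theta_\theta$ is close to $1$, the map $(t,\theta)\mapsto(t,\Theta)$ is a $C^1$ diffeomorphism onto $\{\Theta_b<\theta\le\Sigma\}$. In this region, $V$ is $C^1$ and subsonic. It satisfies \eqref{Pt} and the boundary conditions of Problem I. The quantities $S$, $B$, and $yw$ are functions of the label $t_0=t+\xi$. We must show that $h\equiv1$ and that $t_0$ is constant on streamlines.

We work in the physical variables $(t,\theta)$. Set
\[
\mathcal M(t_0)=\int_{-\infty}^{t_0}e^{2t}j(t)\,dt,\qquad M=\mathcal M(t_0(t,\theta)),\qquad Y=hM_t-r^2\rho W\sin\theta .
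\]
Equation \eqref{II2} says that $hM_\theta=r^2\rho U\sin\theta$. In particular, $M_\theta$ is $C^1$, so the mixed derivatives of $M$ exist and agree. Moreover,
\begin{equation}\label{Y}
r^2\rho\sin\theta\,(U\p_t-W\p_\theta)M=YM_\theta .
\end{equation}
Regard $\ln(\rho q)$ as a function of $(P,y,t_0)$, and let $\varkappa$ be its $t_0$-derivative. Then $|\varkappa|\le C\varepsilon\le1$. The first equation of \eqref{Pt} reads
\[
\operatorname{div}(y\rho(u,v))=\varkappa\,y\rho\,Dt_0 .
\]
By \eqref{Y}, this is $h'M_\theta+Y_\theta=\varkappa YM_\theta/\mathcal M'(t_0)$. For fixed $t$, it is the ordinary differential equation
\begin{equation}\label{Yode}
\p Y/\p t_0=\varkappa Y-h'(t)\mathcal M'(t_0),\qquad -\infty<t_0\le t .
\end{equation}

In the fixed coordinates,
\[
Y=-r^2\rho U\sin\Theta\,\big(\Theta_t-\Theta_\theta/\xi'+\tan(\Theta-\vt)\big).
\]
The function $\Theta_t+\tan(\Theta-\vt)$ is Lipschitz in $\theta$, and it vanishes at $\omega_0$ by \eqref{II4}. Also $1/\xi'=O(e^{2\xi})$. Hence $Y=O(e^{2t_0})$. Since $\mathcal M'(t_0)$ is comparable to $e^{2t_0}$, integration of \eqref{Yode} from $-\infty$ gives
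\[
Y|_{t_0=t}=-h'(t)\mathcal M'(t)/c_3(t),
\]
where $c_3$ lies between two positive constants.

On the other hand, differentiate $M(t,\Sigma(t))=\mathcal M(t)$ and use the definition of $j$. This gives $Y|_{t_0=t}=(h-1)\mathcal M'(t)$. Thus $h'=-c_3(h-1)$. Since $h$ is bounded as $t\to-\infty$, we conclude that $h\equiv1$. Then $Y\equiv0$ by \eqref{Yode}, and $Dt_0=0$ by \eqref{Y}. Therefore $V$ solves \eqref{Euler}. This proves Theorem \ref{main}(i).

\subsection{Proof of Theorem \ref{phys}}

The pointwise bounds follow from \eqref{est}, \eqref{transp}, and $\xi'\le C/(\theta-\omega_0)$.

A self-similar flow with shock angle $\hat\beta$ near $\beta$ gives a $t$-independent solution $\hat\cU$ of Problem II. Its component $\hat\Theta$ is defined by
\begin{equation}\label{hat}
(\hat\rho\hat W\sin\theta)|_{\hat\Theta}=e^{2\xi}\,(\hat\rho\hat W\sin\theta)|_{\hat\beta}.
\end{equation}
Thus $\|\hat\cU-\cU_0\|_{\cX_0}\le C|\hat\beta-\beta|$. For small $\varepsilon_0$, $\hat\cU$ is therefore the solution with data $(\hat\omega,V_0^-)$.

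Apply \eqref{lip} with $\bar t=t$. Since $E_1\subset L^1(I)$, the estimates for the $\theta$-derivatives give uniform bounds on $I$. So the differences of $\Sigma$, $\Sigma'$, $V^+$, $Z$, and $\Theta$ are at most $C\mathcal E(t)$. By \eqref{transp}, the differences of $S$, $B$, and $w$ are at most $C\mathcal E(t+\xi)\le Ce^{-\delta\xi}\mathcal E(t)$. Since $\hat V$ is smooth and $e^{2\xi}$ is comparable to $\Theta-\Theta_b$, \eqref{asym} follows. \qed

\begin{rem}
The proof also applies to the potential model of \cite{CF}, for all $\gamma>1$ and $M_\infty>1$. Take $S$ and $B$ constant and $w=0$, and let $\mathcal R$ and $\omega$ refer to the potential shock polar. Then \eqref{ode} has no source. By \eqref{RH}, $\varphi(0)$ and $\psi(0)$ are real multiples of $\eta$. So \eqref{energy} alone excludes $\tau\ne0$, and Lemma \ref{bg} is not needed.
\end{rem}

\section{Proof of Main Theorem II: Necessity of the Hypotheses}

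\subsection{The zeros of $\omega'$}

Suppose that $\omega'(\beta)=0$. The solutions $\hat\cU$ given by \eqref{hat} tend to $\cU_0$ as $\hat\beta\to\beta$. Their data have $\varepsilon=O(|\hat\beta-\beta|^2)$, whereas $\|\hat\cU-\cU_0\|_{\cX_0}\ge|\hat\beta-\beta|$. So uniqueness and \eqref{est} cannot both hold. This proves (ii).

As $\beta\to\frac\pi2$, we have $T\to\infty$ at the shock, while $\mu$, $J$, and $d$ have positive limits. By \eqref{fold}, $\omega'\ne0$ near $\frac\pi2$. Since $\omega$ is analytic in a neighborhood of $[\beta_s,\frac\pi2)$, (iii) follows. The proof of Theorem \ref{main} is complete. \qed

\subsection{Proof of Theorem \ref{yaw}}

Let $\phi$ be the azimuth. The tilted cone is $\theta=\omega_0+\varepsilon\cos\phi+O(\varepsilon^2)$. Suppose that solutions as in the theorem exist for a sequence $\varepsilon\to0$. Along a subsequence, $(\Sigma-\beta)/\varepsilon$ and the downstream quotient $(V-V_0)/\varepsilon$ converge weakly-$*$ in $L^\infty$. Subtract the weak form of the conservation laws for the background, and divide by $\varepsilon$. The nonlinear remainders are $O(\varepsilon)$. So the limits solve the linearized problem weakly.

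That problem is invariant under translations in $t$. Average over long $t$-intervals, pass to a weak-$*$ limit, and take the first Fourier mode in $\phi$. We obtain a $t$-independent solution with shock displacement $\eta\cos\phi$. Its swirl is $\dot w(\theta)\sin\phi$, and its other components are proportional to $\cos\phi$. Since $0<W<c$ in $I$, it is a classical solution of the linearized ordinary differential equations and jump conditions. These determine it linearly from $\eta$. The condition on the cone is $\dot W(\omega_0)=-W'(\omega_0)\ne0$. It therefore suffices to find $\beta$, with $\omega'(\beta)\neq0$, for which the solution with $\eta=T/\nu d$ has $\dot W(\omega_0)=0$.

For this solution, $\dot S=1$, $\dot B=0$, and $\dot U'=-\dot W$. The equation of azimuthal momentum and its jump condition are
\[
(U-W\p_\theta)(\dot w\sin\theta+\dot U)=-c^2,\qquad(\dot w\sin\theta+\dot U)|_\beta=0 .
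\]
The equation of mass gains the term $\rho\dot w$ on its right side. Write $\dot w\sin\theta+\dot U=-U\zeta$. Then \eqref{PhiPsi} and \eqref{bc} become
\begin{equation}\label{yawode}
\begin{aligned}
&\Phi_s=X\Phi-T^2\Psi+n,&&\Phi(0)=G,\\
&\Psi_s=2\mu\Phi-2\Psi+n-\frac\Delta{\sin^2\theta}\Big(\Phi+\frac1m-\zeta\Big),&&\Psi(0)=\frac2d-K,\\
&\zeta_s=(1+X)\Big(\zeta-\frac1m\Big),&&\zeta(0)=0 .
\end{aligned}
\end{equation}
The number $\Psi_\infty=\lim_{s\to-\infty}e^{2s}\Psi$ is a negative multiple of $\dot W(\omega_0)$.

Consider the interval of shocks with $m_1:=m(0)\in[\frac14,\frac25]$, and let $(\gamma,M_\infty)\to(1,\infty)$. All limits below are uniform in $m_1$. At the shock, $\cos^2\beta\le c^2\le k+M_\infty^{-2}$, so $\beta\to\frac\pi2$. Hence
\[
b(0)=\frac{1+kM_\infty^2\sin^2\beta}{\gamma M_\infty^2\sin^2\beta-k}\to0,\qquad T(0)\to0,\qquad d\to1,\qquad G\to0 .
\]
By \eqref{sder}, $T'\ge1+T^2$, so $\beta-\omega_0\le T(0)\to0$. Thus $\sin\theta$, $\nu$, and $\Delta$ tend to $1$ uniformly. Eventually $T^2$, $X$, and $n$ are $O(T(0)^2e^{3s})$.

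The last equation of \eqref{yawode} now gives $\frac1m-\zeta\to e^s/m_1$ uniformly. The coefficients of the system for $(\Phi,e^{2s}\Psi)$ are $O(e^s)$. By Gronwall's inequality, $\Phi\to0$ uniformly and
\[
\Psi_\infty\to2-\frac1{m_1}+\frac1{m_1}\int_{-\infty}^0e^{3s}ds=2-\frac2{3m_1}.
\]
This limit is negative at $m_1=\frac14$ and positive at $m_1=\frac25$. By continuity, $\dot W(\omega_0)=0$ for some shock in the interval.

In the axisymmetric problem, the last term in the equation for $\Psi$ is absent. The same argument gives the limit $2-\frac1{m_1}\le-\frac12$. By Section 4.4, $\omega'(\beta)\ne0$ throughout the interval. \qed

\appendix
\section*{Appendix: A Multiplier Lemma}
\stepcounter{section}

The following is a variant of the operator-valued multiplier theorem of Amann \cite{Am}.

\begin{lemma}\label{mult}
Let $E$ and $F$ be Banach spaces, and let $l_1,l_2\ge0$ be integers. Let $M(\tau):E\to F$ be a smooth family of bounded operators. Suppose that, for large $|\tau|$, $M=M_1+M_2$ with
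\[
\|\p_\tau^lM_1\|\le C|\tau|^{l_1-l_2-l},\qquad\|\p_\tau^lM_2\|\le C|\tau|^{l_1-l_2-1},\qquad l=0,1,2 .
\]
Then $M$ defines a bounded Fourier multiplier from $C^{l_1,\alpha}(\R;E)$ to $C^{l_2,\alpha}(\R;F)$.
\end{lemma}

\begin{proof}
Let $(\pi_i)_{i\ge0}$ be a smooth dyadic partition of unity in $\tau$. For any Banach space, the $C^{l,\alpha}$ norm is equivalent to $\sup_i2^{i(l+\alpha)}\|\check\pi_i*f\|_{L^\infty}$; see \cite{Am}. For large $i$, two integrations by parts bound the kernels of $2^{i(l_2-l_1)}\pi_iM_1$ and $2^{i(l_2-l_1)}\pi_iM_2$ by
\[
C\min(2^i,2^{-i}t^{-2})\qquad\text{and}\qquad C\min(1,t^{-2}),
\]
respectively. Their $L^1$ norms are therefore uniformly bounded. The finitely many remaining blocks also have integrable kernels. Applying each kernel to the neighboring dyadic blocks of $f$ and summing proves the lemma.
\end{proof}

\end{document}
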